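# Weakly coupled equations in the $j$-function and its derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Existential Closedness conjecture of Aslanyan and Kirby for $(j,j',j'')$, in any number of variables, for the varieties that dominate the space of arguments and whose multidegrees satisfy the Hodge index inequality with a fixed margin. The solutions are Zariski dense, and the coefficients of the equations are arbitrary. The main tool is a valence formula, with an error term, for systems of quasimodular forms in several variables.

## 1. Introduction

**Existential closedness.** Let $j$ be the modular invariant on the upper half plane $\mathfrak h$, and put $J=(j,j',j'')$. We give $\mathbb C^{4n}$ the coordinates $z=(z_1,\dots,z_n)$ and $n$ *blocks* $(v_k,v_k',v_k'')$. Solving polynomial equations in the $z_k$ and $J(z_k)$ means intersecting a variety $V\subset\mathbb C^{4n}$ with
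$$\Gamma_J=\{(z,J(z_1),\dots,J(z_n)) : z\in\mathfrak h^n\}.$$
An irreducible $V$ is *broad* if its projection to any $m$ of the $z_k$, together with their blocks, has dimension at least $3m$. It is *free* if no coordinate is constant, no two $z_k$ are related by $\mathrm{GL}_2(\mathbb Q)$, and no two $v_k$ satisfy a modular equation. Aslanyan and Kirby conjectured that broad and free varieties meet $\Gamma_J$ [AK, Conjecture 1.6]. In general one has to allow both half planes [Asl], but this will not be needed here.

Without derivatives, the conjecture was proved by Eterović and Herrero when $V$ dominates the $z$-space [EH], by Gallinaro for certain products [Gal], and recently in full by Aslanyan [Asl]. With derivatives, a differential analogue is known [AEK], as are a version blurred by a dense subgroup of $\mathrm{GL}_2(\mathbb C)$ [AK] and some special equations in $j'$ [EH, Gal]. To our knowledge, the only general result on $\Gamma_J$ itself is that of Aslanyan, Eterović and Mantova, who proved Zariski density of the solutions for $n=1$ [AEM].

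**Weakly coupled systems.** Let $V$ be irreducible of dimension $3n$, and let $V_z\subset(\mathbb C^3)^n$ be its fibre over a general $z$.

- Write $D$ for the number of points of $V_z$ for which every block lies on a general line.
- For $k\ne l$, write $D_{kl}$ for the number of points of $V_z$ for which block $k$ is a general point, block $l$ lies on a general plane, and the other blocks lie on general lines.

If $D>0$, then $V$ is broad and dominates the $z$-space. The Hodge index theorem gives $D^2\ge D_{kl}D_{lk}$, and $D_{kl}D_{lk}/D^2$ measures how strongly the equations couple $J(z_k)$ and $J(z_l)$.

**Theorem 1.1.** *For every $n$ there is a constant $C_n$ with the following property. Let $V\subset\mathbb C^{4n}$ be irreducible of dimension $3n$, and assume that no $v_k(v_k-1728)v_k'$ vanishes identically on $V$. If*
$$D>0\qquad\text{and}\qquad D^2\ \ge\ C_n\,D_{kl}D_{lk}\quad\text{for all }k\neq l,$$
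*then $V\cap\Gamma_J$ is Zariski dense in $V$.*

*Remark.*

(i) For $n=1$ the second condition is empty, and we recover the theorem of [AEM]. If the equations do not involve derivatives, then all $D_{kl}$ vanish.

(ii) We do not prove the whole conjecture. The theorem says nothing if $D=0$, or if $D^2/(D_{kl}D_{lk})$ lies in $[1,C_n)$ for some pair.

The hypothesis can often be checked without knowing the geometry of $V$.

**Corollary 1.2.** *For each $k$, let $r_k\in\{0,1,2\}$, let $F_k$ be a rational function of one variable, and let $G_k$ be a rational function on $\mathbb C^{4n}$ whose numerator and denominator have degree at most $b\ge1$ in the blocks. Assume that $\deg F_k\ge C_n'\,b$ for all $k$, where $C_n'$ depends only on $n$. Then the solutions of*
$$F_k\bigl(j^{(r_k)}(z_k)\bigr)=G_k\bigl(z,J(z_1),\dots,J(z_n)\bigr)\qquad(k=1,\dots,n)$$
*are Zariski dense in every component of the corresponding variety that dominates the $z$-space and has no constant coordinate.*

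**A valence formula.** The substitution $(E_2,E_4,E_6)=(P,Q^2,R^3)$ turns a quasimodular form of weight $k$ into a ternary form of degree $k/2$. A system of quasimodular forms in $n$ variables therefore defines a variety $Z\subset(\mathbb P^2)^n$.

Put $\Delta=Q^6-R^6$. To a point of $\mathbb P^2$ with $\Delta\neq0$ we attach in Section 2 a point $\tau$ of the standard fundamental domain $\mathcal F$ and a parameter $\lambda\in\mathbb P^1(\mathbb C)$. The point is a value of $(E_2,E_4,E_6)$ on $\gamma\mathcal F$ when $\lambda=\gamma^{-1}(\infty)$. For one form of depth one, $\lambda$ is the equivariant function of [ES, GO], and van Ittersum and Ringeling counted the zeros for given $\lambda$ when the Fourier coefficients are real [IR]. We average over real $\lambda$ against the Poisson kernel:
$$N(Z)=\int_{\mathbb R^n}\ \sum_{x\in Z,\ \lambda(x)=s}\ \prod_{k=1}^nK(\tau_k(x),s_k)\,ds,\qquad K(\tau,s)=\frac{\operatorname{Im}\tau}{\pi|\tau-s|^2}.$$

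Let $D_e(Z)$ denote the multidegrees of $Z$. For vectors with the same sum, write $e'\succeq e$ if $e'_1+\dots+e'_m\ge e_1+\dots+e_m$ for all $m$. Put $\mathbf 1=(1,\dots,1)$.

**Theorem 1.3.** *Let $Z\subset(\mathbb P^2)^n$ have pure dimension $n$ and no component in any $\{\Delta_k=0\}$. Put $E=\sum_{e\succ\mathbf 1}D_e(Z)$. Then*
$$|N(Z)-D_{\mathbf 1}(Z)|\ \le\ C\sqrt{E\,(D_{\mathbf 1}(Z)+E)},$$
*where $C$ depends only on $n$.*

For $n=1$, the number $N(Z)$ is the intersection of a curve with the harmonic current of a Riccati foliation. Such intersections are studied in [FS, DD]. A product of harmonic currents is in general not $dd^c$-closed (compare [FSW]), and this causes the error term.

**A borderline example.** Let $V\subset\mathbb C^8$ be given by $v_1=v_2$ and $v_1'=v_2'$. Then $D=D_{12}=D_{21}=1$. A solution with $j'(z_1)\ne0$ has $z_2-z_1\in\mathbb Z$, and hence $v_1''=v_2''$. So the solutions are not Zariski dense. This variety is not free; in Theorem 1.1 the margin $C_n$ takes the place of freeness.

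**Contents.** Section 2 fixes coordinates. In Section 3 we prove Theorem 1.3. In Section 4 we degenerate $V$ to a cone to which that theorem applies, and in Section 5 we lift points of the cone to solutions.

## 2. Set-up: multidegrees and coordinates

**Conventions.** The letter $C$ denotes constants that depend only on $n$. The unit vectors are $\mathbf e_k$, and $\mathbf 2=(2,\dots,2)$. A subscript $k$ on a function or form means pull-back from block $k$.

**Multidegrees.** Let $Z\subset(\mathbb P^N)^n$ have pure dimension $r$, and let $H_1,\dots,H_n$ be the hyperplane classes. For $e\in\mathbb Z_{\ge0}^n$ with sum $r$, put
$$D_e(Z)=H_1^{e_1}\cdots H_n^{e_n}\cdot Z.$$
This counts the points of $Z$ whose $k$th block lies in a general linear subspace of codimension $e_k$, for every $k$. We extend $D_e$ to affine varieties by taking closures, to cycles by linearity, and to varieties over the $z$-space by taking the general fibre. Thus $D=D_{\mathbf 2}$ and $D_{kl}=D_{\mathbf 2+\mathbf e_k-\mathbf e_l}$.

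We use *Bézout's inequality* in the following form [Ful, §12.2]. On a projective variety of dimension $r$, sections of globally generated line bundles $L_1,\dots,L_r$ have at most $L_1\cdots L_r$ isolated common zeros.

**From $J$ to Eisenstein series.** Ramanujan's identities give
$$j=\frac{1728E_4^3}{E_4^3-E_6^2},\qquad \frac{j'}{j}=-2\pi i\,\frac{E_6}{E_4},\qquad \frac{j''}{j'}=2\pi i\Bigl(\frac{E_2}6-\frac{2E_6}{3E_4}-\frac{E_4^2}{2E_6}\Bigr).$$
Substituting $(P,Q^2,R^3)$ for $(E_2,E_4,E_6)$ defines a map $\phi$ from $x=(P,Q,R)$ to $(v,v',v'')$. It is an étale Galois cover
$$\{QR\Delta\ne0\}\longrightarrow\{v(v-1728)v'\neq0\}$$
of degree $6$. Its deck transformations multiply $Q$ by a square root of unity and $R$ by a cube root of unity.

**Lemma 2.1.** *Let $V\subset\mathbb C^{4n}$ be irreducible of dimension $3n$, with no $v_k(v_k-1728)v_k'$ vanishing identically. Let $W$ be the closure of a component of its preimage under $\phi$, applied in every block. Then $C^{-1}D_e(V)\le D_e(W)\le C\,D_e(V)$ for all $e$.*

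*Proof.* General linear sections of the fibres lie in the open sets on which $\phi$ is a cover. General hyperplanes in the $v$-blocks pull back to hypersurfaces of bounded degree, which cut out at least $D_e(V)$ isolated points on $W_z$. Bézout's inequality gives the first bound.

Conversely, a general hyperplane in an $x$-block maps onto a hypersurface of bounded degree. The preimage of this hypersurface consists of the six conjugate hyperplanes, each of which is again general. So these hypersurfaces cut out at least $6^{-n}D_e(W)$ isolated points on $V_z$. ∎

**The functions $\tau$ and $\lambda$.** If $\Delta(x)\neq0$, there are $\tau\in\mathfrak h$ and $(c,d)\in\mathbb C^2$, with $\omega:=c\tau+d\ne0$, such that
$$P=\omega^2E_2(\tau)+\frac{6}{\pi i}\,c\,\omega,\qquad Q^2=\omega^4E_4(\tau),\qquad R^3=\omega^6E_6(\tau).\tag{1}$$
Indeed, the last two equations say that $\omega^{-1}(\mathbb Z\tau+\mathbb Z)$ is the lattice with prescribed invariants, and the first then determines $c$.

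The triple $(\tau,c,d)$ is locally a holomorphic function of $x$. By the transformation laws of $E_2,E_4,E_6$, its branches are $(\gamma\tau,(c,d)\gamma^{-1})$ with $\gamma\in\mathrm{SL}_2(\mathbb Z)$. The same laws show that if $(c,d)$ is the bottom row of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ and $c\neq 0$, then
$$(P,Q^2,R^3)=(E_2,E_4,E_6)(\gamma\tau),\qquad \gamma\tau=\frac ac-\frac1{c\,\omega}.\tag{2}$$

Put $\lambda=-d/c$. Multiplying $x$ by $t^2$ fixes $\tau$ and multiplies $(c,d)$ by $t$. Hence $(\tau,\lambda)$ is locally a holomorphic map from $\mathbb P^2\setminus\{\Delta=0\}$ to $\mathfrak h\times\mathbb P^1$, with branches $(\gamma\tau,\gamma\lambda)$.

## 3. Real solutions of homogeneous systems

**Invariant forms.** Write $y=\operatorname{Im}\tau$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\eta=dd^c\log\|x\|^2$ be the Fubini–Study form on $\mathbb P^2$. On $\mathfrak h\times\mathbb P^1$, and for $s\in\mathbb R$, define
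$$\mu=dd^c\log\frac1y,\qquad \Omega=dd^c\log\frac{|\lambda-\tau|^2+|\lambda-\bar\tau|^2}{y^2},$$
$$U(\tau,\lambda,s)=\log\frac{y^2\,|\lambda-s|^2}{|\tau-s|^2\,(|\lambda-\tau|^2+|\lambda-\bar\tau|^2)}.$$
The form $\Omega$ extends smoothly over $\lambda=\infty$. The forms $\mu$ and $\Omega$, the function $U$ and the probability measure $K(\tau,s)\,ds$ are invariant under the simultaneous action of $\mathrm{SL}_2(\mathbb R)$ on $\tau,\lambda,s$. In particular, $\mu$ and $\Omega$ pull back to well-defined closed forms on $\mathbb P^2\setminus\{\Delta=0\}$.

**Lemma 3.1.**

(i) *There is an absolute constant $A>0$ such that $\Theta:=\Omega+A\mu\geq 0$.*

(ii) *The kernel $K$ is harmonic in $\tau$, and $\theta=\partial\log K$ satisfies $\frac i{2\pi}\theta\wedge\bar\theta=\mu$.*

(iii) *For fixed $s$ we have $dd^cU=[\lambda=s]-\Omega$. Moreover, $\int_{\mathbb R}|U|K\,ds\le C$ for all $(\tau,\lambda)$.*

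(iv) *On $\mathbb P^2\setminus\{\Delta=0\}$ we have $\Omega=\eta+dd^cu$, where $u$ is smooth and $|u|\le C+2\log\log(3+|j(\tau)|)$.*

*Proof.* The form $\Omega$ is positive along the compact fibre $\tau=i$, so (i) holds at the points of this fibre for large $A$. By invariance it holds everywhere.

Part (ii) follows from $\theta=\frac{\bar\tau-s}{2iy(\tau-s)}\,d\tau$.

The first claim of (iii) is the Poincaré–Lelong formula. For the second we may take $\tau=i$. Then $e^U$ is a constant times the squared chordal distance from $\lambda$ to $s$, and $K\,ds$ is the uniform measure on the equator.

For (iv), take
$$u=\log\frac{|\omega|^2\,(|c\tau+d|^2+|c\bar\tau+d|^2)}{y^2\,\|x\|^2}.$$
This is independent of the branch and of the scaling of $x$, and $dd^cu=\Omega-\eta$. For $\tau\in\mathcal F$, equation (1) gives $\|x\|^2\asymp|\omega|^2(|\omega|^2+|c|^2)$. Since $c\bar\tau+d=\omega-2iyc$, we obtain $C^{-1}y^{-2}\le e^u\le C$. Finally, $y\le C\log(3+|j(\tau)|)$ on $\mathcal F$. ∎

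**Averages over real fibres.** Let $Z\subset(\mathbb P^2)^n$ have pure dimension $r$ and no component in any $\{\Delta_k=0\}$. Let $Z^*$ be a smooth, dense, affine open subset on which no $\Delta_k$ vanishes. A *monomial* is a wedge product of forms $\eta_k$, $\mu_k$ and $\Theta_k$. Monomials are closed and positive.

Let $I\subset\{1,\dots,n\}$, and let $\psi$ be a monomial with $r-|I|$ factors. We define a positive measure $T_I\wedge\psi$ on $Z^*$ by
$$\int\chi\,T_I\wedge\psi=\int_{\mathbb R^I}ds\int_{\{\lambda_I=s\}}\chi\,\prod_{k\in I}K(\tau_k,s_k)\ \psi,$$
for $\chi\geq0$ supported in an open set on which branches have been chosen. By the invariance of $K\,ds$, the choice does not matter. We use the same notation for other forms $\psi$, and write $T_I\wedge T_m$ for $T_{I\cup\{m\}}$.

The critical values of a holomorphic map to $\mathbb C^I$ lie in a countable union of local complex hypersurfaces. Such a union meets $\mathbb R^I$ in a null set. Hence almost all the fibres above are smooth of codimension $|I|$, and the measure is carried by the set where $\lambda_I$ is a submersion. Applied to a nowhere dense subvariety of $Z^*$, the same argument shows that this subvariety has measure zero. So the total mass does not depend on $Z^*$. If $r=n$, then
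$$N(Z)=\int_ZT_{\{1,\dots,n\}}.$$

The *type* of $T_I\wedge\psi$ is the vector $e$ for which $e_k$ is the number of factors with subscript $k$, including $T_k$. The next estimates are in the style of Chern, Levine and Nirenberg [CLN].

**Proposition 3.2.** *Let $\psi$ denote a monomial with the appropriate number of factors.*

(a) *If $T_I\wedge\psi$ has type $e$, then $\int_ZT_I\wedge\psi\le C\sum_{e'\succeq e}D_{e'}(Z)$.*

(b) *We have $\int_Z\Omega_k\wedge\psi=\int_Z\eta_k\wedge\psi$.*

(c) *If $m\notin I$ and $0<\delta\le1$, then*
$$\Bigl|\int_ZT_I\wedge(T_m-\Omega_m)\wedge\psi\Bigr|\le C\int_ZT_I\wedge\Bigl(\delta\mu_m+\delta^{-1}\sum_{k\in I}\mu_k\Bigr)\wedge\psi.$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. We may assume that $Z$ is irreducible. In this proof $B$ denotes constants that may depend on $Z$ and on the choices made, but not on the parameter $L\geq 2$.

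*Cut-off functions.* Choose regular functions $f_1,\dots,f_p$, including all the $j(\tau_k)$, that embed $Z^*$ as a closed subset of $\mathbb C^p$. Let $\kappa$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions
$$\chi_L=\prod_i\kappa(L^{-1}\log|f_i|)$$
have compact support and increase to $1$.

Let $\rho_L$ be the probability measure on $\{e^L\le|t|\le e^{2L}\}$ that is proportional to $i\,dt\wedge d\bar t/|t|^2$, and put $\nu_L=\sum_if_i^*\rho_L$. Since $\log|f_i|$ is pluriharmonic where $f_i\neq0$,
$$\pm dd^c\chi_L\le\frac BL\,\nu_L,\qquad i\,\partial\chi_L\wedge\bar\partial\chi_L\le\frac BL\,\nu_L.\tag{3}$$
For non-constant $f_i$, the level sets $\{f_i=t\}$ have dimension $r-1$ and bounded multidegrees. Fubini's theorem and (a) in dimension $r-1$ therefore give
$$\int_ZT_I\wedge\nu_L\wedge\psi\le B\tag{4}$$
for all $I$ and $\psi$.

*The case $I=\emptyset$.* The form $\eta$ is an average of lines. The form $\mu$ is a constant times an average of the sextics on which $j(\tau)$ is constant, because $\mathcal F$ has finite hyperbolic area. If $\psi$ has no factor $\Theta_k$, Bézout's inequality thus gives $\int_Z\psi\le CD_e(Z)$.

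For a monomial $\psi$ with $r-1$ factors, Lemma 3.1(iv), (3) and (4) give
$$\Bigl|\int\chi_L\,(\Theta_k-A\mu_k-\eta_k)\wedge\psi\Bigr|=\Bigl|\int u_k\,dd^c\chi_L\wedge\psi\Bigr|\le B\,\frac{\log L}{L}.$$
By monotone convergence, $\int_Z\Theta_k\wedge\psi=\int_Z(\eta_k+A\mu_k)\wedge\psi$. Removing the factors $\Theta_k$ one at a time proves (a) for $I=\emptyset$. All these integrals are now finite, and (b) follows.

*Adding one index.* Assume that (a) holds for $I$, and let $m\notin I$. Put $I'=I\cup\{m\}$ and $\mathcal K=\prod_{k\in I'}K(\tau_k,s_k)$. For smooth $\chi$ with compact support in $Z^*$ we have
$$\int\chi\,T_I\wedge(T_m-\Omega_m)\wedge\psi=\int_{\mathbb R^{I'}}ds\int_{\{\lambda_I=s_I\}}U(\tau_m,\lambda_m,s_m)\,dd^c(\chi\mathcal K)\wedge\psi.\tag{5}$$
If $\chi$ has small support, this follows by applying Lemma 3.1(iii) on $\{\lambda_I=s_I\}$ for almost every $s$, and then integrating over $s$. The right side converges absolutely by Lemma 3.1(ii), (iii) and by (a) for $I$, since $\sum_k\eta_k$ is a Kähler form. Both sides are linear in $\chi$ and independent of the branches, so a partition of unity gives (5) in general.

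Put $\vartheta=\sum_{k\in I'}\theta_k$. Each factor of $\mathcal K$ is pluriharmonic, so
$$\frac{dd^c(\chi\mathcal K)}{\mathcal K}=dd^c\chi+\frac i{2\pi}\bigl(\partial\chi\wedge\bar\vartheta+\vartheta\wedge\bar\partial\chi\bigr)+\frac{i\chi}{2\pi}\sum_{k,l\in I',\ k\ne l}\theta_k\wedge\bar\theta_l.$$
The last sum has no diagonal terms. By Lemma 3.1(ii), (3) and the Cauchy–Schwarz inequality,
$$\pm\frac{dd^c(\chi_L\mathcal K)}{\mathcal K}\le C\Bigl(\delta\mu_m+\delta^{-1}\sum_{k\in I}\mu_k\Bigr)+\frac B{\sqrt L}\Bigl(\nu_L+\sum_{k\in I'}\mu_k\Bigr).$$
Insert this in (5) and integrate over $s_m$ first, using Lemma 3.1(iii). By (4) and by (a) for $I$, the second term contributes $O(L^{-1/2})$. Now let $L\to\infty$, using monotone convergence for $T_{I'}\wedge\psi$ and dominated convergence for $T_I\wedge\Omega_m\wedge\psi$. This proves (c) for $I$.

*The upper bound.* We prove (a) by induction on $|I'|$. Write $I'=I\cup\{m\}$, where $m$ is the largest element of $I'$. By (c) with $\delta=1$, and since $\Omega_m\le\Theta_m$, the mass of $T_{I'}\wedge\psi$ is at most $C$ times a sum of masses of measures $T_I\wedge\psi'$. Their types are $e$ and $e+\mathbf e_k-\mathbf e_m$ with $k<m$, and all of these are $\succeq e$. ∎

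*Proof of Theorem 1.3.* Expanding $\Omega_k=\Theta_k-A\mu_k$ writes any product of the $\Omega_k$ as a combination of monomials of the same type. So (b) gives
$$\int_Z\Omega_1\wedge\dots\wedge\Omega_n=\int_Z\eta_1\wedge\dots\wedge\eta_n=D_{\mathbf 1}(Z).$$
Therefore
$$N(Z)-D_{\mathbf 1}(Z)=\sum_{m=1}^n\int_ZT_{\{1,\dots,m-1\}}\wedge(T_m-\Omega_m)\wedge\Omega_{m+1}\wedge\dots\wedge\Omega_n.$$
Apply (c) and then (a). The terms with $\mu_m$ have type $\mathbf 1$. Those with $\mu_k$, $k<m$, have type $\mathbf 1+\mathbf e_k-\mathbf e_m\succ\mathbf 1$. We obtain
$$|N(Z)-D_{\mathbf 1}(Z)|\le C\bigl(\delta\,(D_{\mathbf 1}(Z)+E)+\delta^{-1}E\bigr).$$
Take $\delta^2=E/(D_{\mathbf 1}(Z)+E)$, or let $\delta\to0$ if $E=0$. ∎

**Corollary 3.3.** *There is $\varepsilon_n>0$ with the following property. Let $Z$ be as in Theorem 1.3, with $D_{\mathbf 1}(Z)>0$ and $E\le\varepsilon_nD_{\mathbf 1}(Z)$. Then, outside any nowhere dense subvariety, $Z$ has a smooth point at which $\lambda=(\lambda_1,\dots,\lambda_n)$ is a local biholomorphism and takes a value in $\mathbb R^n$.*

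*Proof.* For small $\varepsilon_n$ we have $N(Z)>0$, and the measure $T_{\{1,\dots,n\}}$ is carried by such points. ∎

**An example in one variable.**

**Example 3.4.** Let $f\in\mathbb C[E_2,E_4,E_6]$ be irreducible of weight $k$ and positive depth. It defines a plane curve of degree $k/2$, on which the six deck transformations act freely at a general point. As $E=0$ for $n=1$, Theorem 1.3 gives
$$\int_{\mathbb R}\ \sum_\tau K(\tau,s)\,ds=\frac k{12}.$$
Here $\tau$ runs over the zeros in $\mathcal F$ of $f\bigl(E_2(\tau)+\frac6{\pi i(\tau-s)},E_4(\tau),E_6(\tau)\bigr)$. For $s=\gamma^{-1}(\infty)$, these correspond to the zeros of $f$ in $\gamma\mathcal F$.

## 4. Degeneration to a cone

In this section $W\subset\mathbb C^n\times(\mathbb C^3)^n$ is irreducible of dimension $3n$, and $D(W)>0$. For $\alpha\in\mathbb R_{>0}^n$ put
$$E_\alpha(W)=\sum_{e\neq\mathbf 2}D_e(W)\prod_k\alpha_k^{2-e_k}.$$
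This is unchanged when $\alpha$ is rescaled.

**Choice of weights.** We need two results of Brändén and Huh on Lorentzian polynomials. In each degree these form a semialgebraic cone of homogeneous polynomials with non-negative coefficients.

- For an irreducible variety $X$ in a product of projective spaces, $\sum_eD_e(X)w^e/e!$ is Lorentzian [BH, Theorem 4.6].
- Suppose that a polynomial whose coefficients are convergent real Puiseux series in $t$ is Lorentzian for all small $t>0$. Then the orders $\nu(e)$ of its coefficients are M-convex [BH, Theorem 3.20]. This means that whenever $e_k>f_k$, there is $l$ with $e_l<f_l$ and
$$\nu(e)+\nu(f)\ge\nu(e-\mathbf e_k+\mathbf e_l)+\nu(f+\mathbf e_k-\mathbf e_l).$$

**Lemma 4.1.** *There is $C_0\ge1$, depending only on $n$, with the following property. If $e$ and $f$ have sum $2n$ and $e_k>f_k$, then for some $l$ with $e_l<f_l$,*
$$D_e(W)\,D_f(W)\le C_0\,D_{e-\mathbf e_k+\mathbf e_l}(W)\,D_{f+\mathbf e_k-\mathbf e_l}(W).$$

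*Proof.* The components of the geometric generic fibre of $W$ are conjugate, so they have the same multidegrees. It is therefore enough to prove the inequality for all Lorentzian polynomials $\sum_e D_ew^e/e!$ of degree $2n$.

Suppose that no constant works. Then, for some fixed $e,f,k$ and every $t>0$, there is such a polynomial with $tD_eD_f>D_{e-\mathbf e_k+\mathbf e_l}D_{f+\mathbf e_k-\mathbf e_l}$ for all $l$ with $e_l<f_l$. We can choose it to depend semialgebraically on $t$. Its coefficients are then convergent Puiseux series near $t=0$, and their orders violate M-convexity. ∎

**Lemma 4.2.** *For every $\varepsilon>0$ there is $C_1=C_1(n,\varepsilon)$ with the following property. If the multidegrees of $W$ satisfy $D^2\ge C_1D_{kl}D_{lk}$ for all $k\ne l$, then $E_\alpha(W)<\varepsilon D(W)$ for some $\alpha$.*

*Proof.* Put $r_{kl}=D_{kl}/D$. For distinct $k,l,m$, apply Lemma 4.1 to $e=\mathbf 2+\mathbf e_k-\mathbf e_l$ and $f=\mathbf 2+\mathbf e_l-\mathbf e_m$. The only index at which $e$ is smaller than $f$ is $l$, so $r_{kl}r_{lm}\le C_0r_{km}$. Hence the product of the $r_{kl}$ around any simple cycle is at most $C_0^n/C_1$.

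Put $\varepsilon'=C_0C_1^{-1/n}$, and take $C_1$ so large that $C_0\varepsilon'\le1$. The product of the numbers $r_{kl}/\varepsilon'$ around any cycle is then at most $1$. Let $\alpha_k\ge1$ be their largest product along a path that starts at $k$, the empty path included. Then $r_{kl}\,\alpha_l/\alpha_k\le\varepsilon'$ for all $k\ne l$.

Now let $e\ne\mathbf 2$. Lemma 4.1 with $f=\mathbf 2$ gives $k$ and $l$ with $e_k>2>e_l$ and $D_e\le C_0r_{kl}D_{e-\mathbf e_k+\mathbf e_l}$. By induction on the distance from $e$ to $\mathbf 2$, each term of $E_\alpha(W)$ is at most $C_0\varepsilon'D$. This proves the lemma for large $C_1$. ∎

**Limits.** Let $g(t)$ be a one-parameter group that acts diagonally on the blocks, in some linear coordinates. We write $\lim g(t)W$ for the flat limit at $t=0$ in $\mathbb C^n\times(\mathbb P^3)^n$. We regard it as a cycle and discard the components that do not dominate $\mathbb C^n$. It has the same multidegrees as $W$, and it is invariant under $g$.

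The limit is defined by an initial ideal of a homogeneous ideal over $\mathbb C(z)$. This gives two standard facts [Stu, Chapter 1].

- **(L1)** If $g$ lies in a diagonal torus and its weights avoid finitely many hyperplanes, then the limit is invariant under the whole torus.
- **(L2)** Let $g$ and $h$ be diagonal in the same coordinates. If $Y$ is a component of $\lim g(t)W$ and $Y'$ is a component of $\lim h(t)Y$, then $Y'$ is a component of $\lim g(t)^Nh(t)W$ for all large $N$.

By a *cone* we mean an irreducible $Y\subset\mathbb C^n\times(\mathbb C^3)^n$ that is invariant under scaling of each block, and on which no block vanishes identically. It lies over a variety $Z\subset\mathbb C^n\times(\mathbb P^2)^n$. A general affine subspace of codimension $i+1$ in $\mathbb C^3$ maps isomorphically onto an open part of a general subspace of codimension $i$ in $\mathbb P^2$. Hence
$$D_{e+\mathbf 1}(Y)=D_e(Z),\tag{6}$$
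and the remaining multidegrees of $Y$ vanish.

**Proposition 4.3.** *Let $\varepsilon\le\frac14$, and assume that $E_\alpha(W)<\varepsilon D(W)$ for some $\alpha$. Then we can choose $\alpha\in\mathbb Z_{>0}^n$ such that, for $g(t)x_k=t^{2\alpha_k}x_k$, some component of $\lim g(t)W$ is the closure of a cone $Y$ with*
$$D(Y)>0,\qquad E_\alpha(Y)\le2\varepsilon D(Y).\tag{7}$$

*Proof.* The hypothesis holds on an open set of $\alpha$ that is invariant under scaling. By (L1), we can take an integral $\alpha$ in this set for which every component of the limit is invariant under scaling of each block. Let $M_k$ be the contribution to $D(W)$ of the components on which block $k$ lies in the plane at infinity. We claim that
$$M_k\le2\sum_{l\neq k}\frac{\alpha_l}{\alpha_k}\,D_{kl}(W).\tag{8}$$

Fix a general $z$. In $\mathbb C\times(\mathbb P^3)^n$, take the closure of the set of points $(t,\tilde x)$ with $\tilde x=g(t)x$ and $x\in W_z$, and remove the locus $\tilde x_k=0$. Require $\tilde x_l$ to lie on a general line for each $l\neq k$, and $\tilde x_k$ to lie on a general line $\Lambda$ through the origin. These conditions are given by $2n$ general members of linear systems without base points. By Bertini's theorem they cut out a reduced curve $\mathcal C$ with no component in $\{t=0\}$ or at infinity.

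The divisor of $t$ on $\mathcal C$ is the intersection of the limit cycle with these lines. Like a general line, $\Lambda$ meets the plane at infinity in a general point. So $t$ has at least $M_k$ zeros on $\mathcal C$, counted with multiplicity, at which $\tilde x_k$ is at infinity.

Let $f$ be the function on $\mathcal C$ given by a linear coordinate of the unscaled point $x_k\in\Lambda$. At the zeros just found, $t^{2\alpha_k}f$ has a pole. Hence $\deg f\ge2\alpha_kM_k$.

On the other hand, a general fibre of $f$ consists of isolated solutions $(t,x)\in\mathbb P^1\times\overline{W_z}$ of $2n+1$ equations. Let $F$ be the class of a point of $\mathbb P^1$. Three of the equations have class $H_k$, and for each $l\ne k$ two have class $H_l+2\alpha_lF$. Bézout's inequality gives $\deg f\le\sum_{l\ne k}4\alpha_lD_{kl}(W)$, and (8) follows.

Summing (8) over $k$, the components at infinity contribute at most $2E_\alpha(W)\le\frac12D(W)$ to $D(W)$. Every other component with $D>0$ is the closure of a cone, since a general line misses the origin. These cones contribute at least $\frac12D(W)$ to $D(W)$ and at most $\varepsilon D(W)$ to $E_\alpha(W)$. So one of them satisfies (7). ∎

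**The cusp.** The cone may lie in $\{\Delta_k=0\}$, as happens for the equation $E_4^3-E_6^2=1$. In that case we degenerate further. For integers $\alpha_k>\beta_k\ge0$, let $g(t)$ act on block $k$ by
$$(Q,\ P-Q,\ R-Q)\longmapsto t^{2\alpha_k}\bigl(Q,\ t^{-\beta_k}(P-Q),\ t^{-2\beta_k}(R-Q)\bigr).\tag{9}$$
Put $S=\{k:\beta_k>0\}$.

**Proposition 4.4.** *Assume the hypotheses of Proposition 4.3. After applying deck transformations of $\phi$ to $W$, there are $\alpha$, $\beta$ and a cone $Y$ satisfying (7) whose closure is a component of $\lim g(t)W$, with the following property. The cone $Y$ is the product of the planes $\{Q_k=R_k\}$ for $k\in S$ with a cone in the other blocks, and no $\Delta_k$ with $k\notin S$ vanishes identically on $Y$.*

*Proof.* We start from Proposition 4.3, with $S=\emptyset$, and enlarge $S$ one index at a time. Suppose that $\Delta_k=0$ on $Y$ for some $k\notin S$. The deck transformations of block $k$ commute with $g$ and permute the six planes of $\{\Delta_k=0\}$ transitively. So we may assume that $Q_k=R_k$ on $Y$.

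Let $h(t)$ multiply $Q_k$, $P_k-Q_k$ and $R_k-Q_k$ by $1$, $t^{-1}$ and $t^{-2}$. Let $Y$ lie over $Z$. The limit of $h(t)Z$ in $\mathbb C^n\times(\mathbb P^2)^n$ has the same multidegrees as $Z$. By (6), the cone $Y'$ over one of its components satisfies (7).

Block $k$ of $Y'$ lies in the plane $\{Q_k=R_k\}$. It does not lie in a coordinate axis of this plane, because $D(Y')>0$. Moreover, $Y'$ is invariant under $h$ and under scaling of block $k$, and together these act transitively on the complement of the axes. So the plane splits off as a factor of $Y'$. The planes split off earlier are unaffected.

By (L2), we may replace $Y$ by $Y'$ and $g$ by $g^Nh$, which again has the form (9). The process stops after at most $n$ steps. ∎

## 5. Solutions in the upper half plane

**Lemma 5.1.** *Let $\alpha>\beta\ge0$ and $z^*\in\mathbb Q$, and let $c^*,d^*$ be non-zero real numbers with rational ratio. Then there are matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$, depending on $t>0$, such that*
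$$(a/c,\ t^{\alpha-\beta}c,\ t^\alpha d)\longrightarrow(z^*,c^*,d^*)\qquad(t\to0).$$

*Proof.* Choose $\gamma',\gamma''\in\mathrm{SL}_2(\mathbb Z)$ whose entries satisfy $a'/c'=z^*$ and $d''/c''=d^*/c^*$. Then
$$\gamma'\begin{pmatrix}1&m\\0&1\end{pmatrix}\gamma''=m\begin{pmatrix}a'c''&a'd''\\c'c''&c'd''\end{pmatrix}+\gamma'\gamma''.$$
Let $m$ be an integer nearest to $t^{\beta-\alpha}c^*/(c'c'')$. This settles the case $\beta=0$. If $\beta>0$, we also multiply on the right by a translation. This fixes $a$ and $c$ and changes $d$ by any multiple of $c$, which suffices because $t^\alpha c\to0$. ∎

*Proof of Theorem 1.1.* Let $W$ be as in Lemma 2.1. Choose $\varepsilon\le\frac14$ with $2\varepsilon\le\min(\varepsilon_1,\dots,\varepsilon_n)$, where the $\varepsilon_m$ are those of Corollary 3.3. By Lemmas 2.1 and 4.2, Proposition 4.4 applies if $C_n$ is large enough. Let $\alpha,\beta,S,g$ and $Y$ be as given there.

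Let $W'\subsetneq W$ be any closed subset containing the zeros of all $Q_kR_k\Delta_k$. It suffices to find a point of $W\setminus W'$ that $\phi$ maps into $\Gamma_J$.

*Real points of the cone.* The factor of $Y$ formed by the blocks outside $S$ lies over a variety $Z\subset\mathbb C^n\times(\mathbb P^2)^m$, where $m=n-|S|$. The general fibre of $Z$ has dimension $m$. Number these $m$ blocks so that $\alpha_k$ is non-decreasing. Then $\prod_k\alpha_k^{1-e_k}\ge1$ for $e\succ\mathbf 1$. So (6) and (7) give
$$D_{\mathbf 1}(Z)=D(Y)>0,\qquad\sum_{e\succ\mathbf 1}D_e(Z)\le E_\alpha(Y)\le2\varepsilon D_{\mathbf 1}(Z).$$
As $\mathbb R^n$ is Zariski dense in $\mathbb C^n$, we can apply Corollary 3.3 to $Z_z$ for a general real $z$. It follows that $Z$ has a Zariski dense set of points at which $(z,\lambda)$ is a system of local coordinates and takes a real value. For $m=0$ this is trivial.

On a dense open subset of $Y$, define locally
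$$\Phi_0=(z_k,\,c_k,\,d_k)_{1\le k\le n}.$$
For $k\notin S$, the pair $(c_k,d_k)$ is given by (1). For $k\in S$ we put
$$d_k=\sqrt{Q_k},\qquad c_k=\frac{\pi i}6\cdot\frac{P_k-Q_k}{\sqrt{Q_k}}.$$
A fibre of $Y$ over $Z$ is a product of lines and planes. It has local coordinates $c_k$ for $k\notin S$ and $(c_k,d_k)$ for $k\in S$, and the points where these are real are Zariski dense in it. Hence the points $p\in Y$ at which $\Phi_0$ is a local biholomorphism with a real value are Zariski dense.

Moving such a point slightly, we may also assume that $\Phi_0(p)=(z_k^*,c_k^*,d_k^*)_k$ satisfies the hypotheses of Lemma 5.1 for every $k$.

*Moving off the cone.* Let $\mathcal W$ and $\mathcal W'$ be the closures in $\mathbb C\times\mathbb C^{4n}$ of the families $g(t)W$ and $g(t)W'$. Then $\{0\}\times Y$ is a divisor in $\mathcal W$. It is not contained in $\mathcal W'$, whose fibre at $t=0$ has dimension less than $3n$.

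The normalization of $\mathcal W$ is smooth at a general point of a divisor above $Y$, and that divisor is étale over $Y$ there. So we can choose $p$ as above, a small ball $O\subset Y$ around $p$, an integer $r\ge1$ and a holomorphic map
$$(\sigma,\xi)\longmapsto\bigl(\sigma^r,\ \tilde p(\sigma,\xi)\bigr)\in\mathcal W\setminus\mathcal W',\qquad \tilde p(0,\xi)=\xi,$$
defined for $\xi\in O$ and small $|\sigma|$. For $\sigma>0$ put
$$t=\sigma^r,\qquad p_t(\xi)=g(t)^{-1}\tilde p(\sigma,\xi)\in W\setminus W'.$$
We claim that there are branches of $(\tau_k,c_k,d_k)$ at $p_t(\xi)$, holomorphic in $\xi$, such that
$$\Phi_t:=\Bigl(z_k+\frac1{c_k\omega_k},\ \ t^{\alpha_k-\beta_k}c_k,\ \ t^{\alpha_k}d_k\Bigr)_{k}\ \longrightarrow\ \Phi_0\qquad(t\to0),\tag{10}$$
uniformly near $p$.

*Blocks away from the cusp.* If $k\notin S$, then block $k$ of $p_t$ is $t^{-2\alpha_k}$ times that of $\tilde p$. So $\tau_k$ is unchanged, while $c_k$, $d_k$ and $\omega_k$ are multiplied by $t^{-\alpha_k}$. This gives (10) for these blocks.

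*Blocks at the cusp.* Let $k\in S$, and omit the subscript. A tilde marks the coordinates of $\tilde p$. By (9),
$$Q=t^{-2\alpha}\tilde Q,\qquad P-Q=t^{\beta-2\alpha}(\tilde P-\tilde Q),\qquad \frac RQ=1+t^{2\beta}\,\frac{\tilde R-\tilde Q}{\tilde Q}.$$
As $p_t(\xi)\notin W'$ for every $\sigma\ne0$, the function $\tilde R-\tilde Q$ vanishes only on $\sigma=0$. Hence $1-(R/Q)^6$, which equals $1728/j(\tau)$, is a power of $\sigma$ times a holomorphic unit, and it is $O(t^{2\beta})$.

For the branches of $\tau$ near $i\infty$, the same holds for $q=e^{2\pi i\tau}$. So we can choose $\tau$ holomorphic in $\xi$, with
$$|\tau|=O(\log(1/t)),\qquad E_2(\tau),\ E_4(\tau),\ E_6(\tau)=1+O(t^{2\beta}).$$
Now (1) gives
$$\omega^2=\frac{R^3E_4(\tau)}{Q^2E_6(\tau)}=Q\,\bigl(1+O(t^{2\beta})\bigr),\qquad \frac6{\pi i}\,c\,\omega=t^{\beta-2\alpha}\bigl(\tilde P-\tilde Q+O(t^\beta)\bigr).$$
With the appropriate sign of $\omega$, the functions $t^{\alpha-\beta}c$ and $t^\alpha\omega$ therefore tend to the corresponding entries $c_k$ and $d_k$ of $\Phi_0$. Moreover,
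$$t^\alpha(\omega-d)=t^\alpha c\,\tau=O\bigl(t^\beta\log(1/t)\bigr),$$
and $1/(c\omega)\to0$. This proves (10).

*Conclusion.* Since $\Phi_0$ is a local biholomorphism at $p$, (10) implies that the image of $\Phi_t$ contains a fixed neighbourhood of $\Phi_0(p)$ for all small $t$. This is the usual Rouché argument, as in [EH, AEM].

By Lemma 5.1, for small $t$ there are thus $\xi\in O$ and $\gamma_1,\dots,\gamma_n\in\mathrm{SL}_2(\mathbb Z)$ with the following property. At $p_t(\xi)$, the pair $(c_k,d_k)$ is the bottom row of $\gamma_k$, and
$$z_k+\frac1{c_k\omega_k}=\gamma_k(\infty).$$
By (2), we have $z_k=\gamma_k\tau_k\in\mathfrak h$, and $\phi$ maps block $k$ to $J(z_k)$. So $p_t(\xi)$ is the required point. ∎

*Proof of Corollary 1.2.* Let $V$ be such a component. Its general fibre $V_z$ has dimension $r\ge2n$, and we take the closure of this fibre in $(\mathbb P^1)^{3n}$. For a set $X$ of $r$ coordinates, let $\delta_X$ be the degree of the projection of $V_z$ to these coordinates. Put $M=\max_X\delta_X>0$ and $N=\min_k\deg F_k$. Call the coordinates $v_k^{(r_k)}$ *distinguished*.

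Suppose that $X$ contains $v_k^{(r_k)}$. Composing this coordinate with $F_k$ multiplies the degree of the projection by at least $N$. On $V_z$ the new coordinate equals $G_k$, whose level sets are cut out by sections of $\mathcal O(b,\dots,b)$. So Bézout's inequality gives
$$\delta_X\le 3nb\,M/N.\tag{11}$$
If $N>3nb$, the maximum $M$ can only be attained by a set without distinguished coordinates. Hence $r=2n$, and this set contains two coordinates from each block. It follows that $D\ge M$.

A hyperplane in one block has degree one in each of its three coordinates. So $D_{kl}$ is at most a sum of $3^{2n}$ numbers $\delta_X$, where each $X$ contains all of block $k$. By (11),
$$D_{kl}\le 3^{2n+1}nb\,D/N.$$
Thus Theorem 1.1 applies if $C_n'$ is large enough. ∎

**An example in three variables.**

**Example 5.2.** With indices taken modulo $3$, consider
$$j(z_k)^N=z_{k+1}+\frac{j''(z_{k+1})+j'(z_k)^2}{j''(z_{k+2})-j''(z_k)}\qquad(k=1,2,3).$$
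Every component of the corresponding variety dominates the coordinates $(z,v',v'')$ and has no constant coordinate. By Corollary 1.2, for all large $N$ the points $(z_k,j'(z_k),j''(z_k))_{1\le k\le3}$ that come from solutions are Zariski dense in $\mathbb C^9$.
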